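\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\eth}{\hfill$\square$}
\newcommand{\edf}{\hfill$\lozenge$}
\newcommand{\dint}[1]{\llbracket #1\rrbracket}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\unsat}{unsat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\title{Coloring integer distance graphs is EXPSPACE-complete\\ and hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer distance graph joins two integers whenever their distance lies in a given finite set $D$.
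Its chromatic number has been studied since the work of Eggleton, Erd\H{o}s and Skilton, and the largest density of its independent sets is the subject of Motzkin's problem.
We determine the complexity of coloring these graphs: for every sufficiently large fixed $k$, $k$-colorability is PSPACE-complete if $D$ is written in unary and EXPSPACE-complete if it is written in binary, and optimal colorings can need a period exponential in $\max D$.
For binary input we also prove, without any complexity assumption, that no polynomial-time algorithm approximates the chromatic number or the Motzkin density within a certain power of the input length.
The proofs rest on an embedding of periodic constraint systems into distance graphs and on a PCP theorem over cyclic groups.
\end{abstract}

\section{Introduction}

Let $D$ be a finite set of positive integers, and suppose that the integers must be divided into classes so that no two members of a class are at a distance belonging to $D$.
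The least possible number of classes is the chromatic number $\chi(D)$ of the distance graph of $D$.
It was introduced by \citet{ees85} as a one-dimensional relative of the plane coloring problem.
An older problem of Motzkin asks for the largest density $\mu(D)$ of a single class \citep{cg73}.
Both parameters are connected to channel assignment and to the lonely runner conjecture; see the survey by \citet{liu08}.

Although the graph is infinite, $\chi(D)$ is computable.
Indeed, \citet{ees90} showed that a $k$-colorable distance graph has a periodic $k$-coloring with period at most $qk^q$, where $q=\max D$.
Two questions raised by this result have, to our knowledge, remained unanswered.
Are exponentially long periods ever needed?
And can $\chi(D)$ and $\mu(D)$ be computed, or at least estimated, substantially faster than by exhaustive search?
The answers determine whether the formulas known for special sets $D$ can have a general counterpart.

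Most previous work concerns such special sets.
The density $\mu(D)$ was found for $|D|\le2$ by \citet{cg73}, and the chromatic number for $|D|=3$ by \citet{zhu02}.
The sets of four distances with chromatic number five were classified by \citet{bs08}.
For three distances, periods far below $qk^q$ suffice (see \citealp{ck23}).
On the negative side, \citet{cgv98} proved that coloring circulant graphs is NP-hard, also in an approximate sense, when the number of colors is part of the input, and this carries over to distance graphs.\footnote{A circulant graph on $\Z_N$ with symmetric connection set $D\subseteq\dint{1,N-1}$ is both a subgraph and a homomorphic image of the distance graph of $D$.}
PSPACE- and EXPSPACE-hardness results are known for periodic graphs and formulas with many orbits under translation \citep{orlin84,mhrs98}.
Their proofs give different roles to different orbits, which is not possible in a distance graph, where all vertices lie in one orbit.

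In this paper we answer both questions.
For every fixed $k$ above an absolute constant, deciding whether $\chi(D)\le k$ is PSPACE-complete for unary input and EXPSPACE-complete for binary input, and the shortest period of an optimal coloring is $2^{\Theta(q)}$ in the worst case.
For binary input, approximating $\chi(D)$ or $\mu(D)$ within a fixed power of the input length is NEXP-hard.
Section~\ref{se:systems} proves the corresponding statements for periodic constraint systems.
Its main step is a PCP theorem whose instances are invariant under a cyclic group of exponential order and have only polynomially many orbits of constraints.\footnote{Long-range constraints are essential. With short-range constraints one can cut an instance into small pieces at little cost, as exploited by \citet{mhsr98} and noted by \citet{ai22}.}
It builds on the arithmetization of \citet{bfl91} and the gap amplification of \citet{dinur07}.
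Section~\ref{se:codes} encodes symbols by integers with distinct triple sums.
Such sets were used for circulant graphs by \citet{cgv98}; we choose them so that every encoded sequence also gives a partition of $\Z$.
Section~\ref{se:coloring} combines these tools and states the main theorems.

\subsubsection*{Notation}
For integers $a\le b$, we write $\dint{a,b}=\{a,\dots,b\}$.
The integers modulo $N$ are denoted by $\Z_N$, and by $\F_p$ when $N=p$ is prime.
For $A,B\subseteq\Z$, we set $A\pm B=\{a\pm b\mid a\in A,\ b\in B\}$.
Matrix norms are Euclidean operator norms.
Hardness always refers to deterministic polynomial-time many-one reductions.

\section{Periodic constraint systems}\label{se:systems}

We begin with the intermediate problem used in our reductions.
As for periodic graphs \citep{orlin84}, a large instance is described by a small static one.

\begin{defn}[Static system]
A static system $\Psi$ consists of a finite set $T$ of tracks, a finite domain $\Sigma_\tau$ for each $\tau\in T$, and a nonempty finite list $E$ of arcs.
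An arc is a tuple $(\tau,\tau',s,R)$ with $\tau,\tau'\in T$, a shift $s\in\Z$, and a relation $R\subseteq\Sigma_\tau\times\Sigma_{\tau'}$.
The system is \emph{over $\Sigma$} if all domains equal $\Sigma$.
It is \emph{separated} if $|T|\ge3$ and $\tau\ne\tau'$ in every arc.\edf
\end{defn}

\begin{defn}[Induced system]
Let $G$ be $\Z$ or $\Z_N$.
The induced system $\Psi_G$ has a variable $f(\tau,x)\in\Sigma_\tau$ for each $(\tau,x)\in T\times G$.
For each arc $(\tau,\tau',s,R)$ and each $x\in G$, it has the constraint
\[
(f(\tau,x),\,f(\tau',x+s))\in R.
\]
A \emph{solution} satisfies all constraints.
A \emph{partial solution} assigns values to some variables and satisfies every constraint whose two variables are both assigned.\edf
\end{defn}

We denote by $\unsat(\Psi_{\Z_N})$ the least fraction of constraints violated by an assignment of all variables.
We denote by $\alpha(\Psi_G)$ the supremum, over partial solutions, of the fraction of assigned variables; for $G=\Z$, only periodic partial solutions are considered.

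\begin{exmp}\label{ex:ruler}
Let $m=2^\ell$.
Take one track $\pi$ with domain $\Z_3$ and the constraints
\[
\pi(x+2^i)-\pi(x)\in\{0,1\}\quad(i\in\dint{0,\ell}),\qquad \pi(x+m)-\pi(x)=1.
\]
One solution is $\pi(x)=\lfloor x/m\rfloor \bmod 3$.
In any solution, call $x$ a \emph{marker} if $\pi(x)\ne\pi(x-1)$.
Then $\pi(x+s)-\pi(x)$ is the number of markers in $\dint{x+1,x+s}$ modulo $3$.
If every interval of $2^i$ integers has at most one marker and $i<\ell$, then every interval of $2^{i+1}$ integers has at most two, and the value two is excluded.
Hence every interval of $m$ integers has exactly one marker, and the markers form a coset of $m\Z$.\edf
\end{exmp}

For a finite alphabet $\Sigma$, we study the following problem.

\medskip\noindent
$\Sigma$-PERIODIC SOLUTION\\
\textbf{Instance:} A separated static system $\Psi$ over $\Sigma$ with three tracks.\\
\textbf{Question:} Does $\Psi_\Z$ have a solution?

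\subsection{Exact solutions}

The next proposition is a variant of the usual encoding of computations by tables.
What matters for us is that the alphabet and the number of tracks are both fixed.

\begin{prop}\label{pr:exact}
There is a finite alphabet $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma$-PERIODIC SOLUTION is PSPACE-hard with unary shifts and EXPSPACE-hard with binary shifts.
\item[(ii)] For every $\ell\ge2$ there is a solvable instance, with shifts in $\dint{0,2^\ell}$, all of whose periodic solutions have period at least $2^{2^\ell}$.\eth
\end{enumerate}
\end{prop}

\begin{proof}
Consider a deterministic one-tape Turing machine that always halts, and an input of length $n\ge1$.
Let $m=2^\ell\ge n+2$ be such that the machine stays within its first $m-1$ cells.
Write configurations as rows $c_0\cdots c_{m-1}$ over an alphabet $\Gamma$, with $c_0=\#$ and the state attached to the scanned symbol.
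The next row is given by a local rule $c_j'=\varphi(c_{j-1},c_j,c_{j+1})$ for $j\in\dint{1,m-1}$, where $c_m=\#$.
Halting rows are repeated.
The initial row is $\#w_1\cdots w_n$ followed by blanks, where $w_1$ carries the initial state.
With $B=|\Gamma|$, the machine halts in fewer than $B^m$ steps.

Attach to each $x\in\Z$ a value $\pi(x)\in\Z_3$, a digit $b(x)\in\Z_B$, two bits $\kappa(x)$ and $z(x)$, and a symbol $c(x)\in\Gamma$.
Say that $x$ \emph{overflows} if $\kappa(x)=1$ and $b(x)=B-1$.
We impose the following rules for all $x$.
\begin{enumerate}
\item The sequence $\pi$ satisfies the constraints of Example~\ref{ex:ruler}.
\item We have $b(x+m)=b(x)+\kappa(x)$, and $\kappa(x)=1$ exactly when $x$ is a marker or $x-1$ overflows.
\item If $x$ is a marker, then $z(x)=1$ exactly when $x-1$ overflows. Otherwise $z(x)=z(x-1)$.
\item We have $c(x)=\#$ exactly at markers. If $x$ is not a marker and $z(x+m)=0$, then $c(x+m)=\varphi(c(x-1),c(x),c(x+1))$.
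\item If $x$ is a marker and $z(x)=1$, then $c(x+j)=w_j$ for $j\in\dint{1,n}$ and $c(x+n+1)$ is blank. If $x$ is not a marker, $z(x)=1$, and $c(x-1)$ is blank, then $c(x)$ is blank.
\item The symbol $c(x)$ does not carry the rejecting state.
\end{enumerate}
The markers cut $\Z$ into rows of length $m$.
By rule~2, the digits of a row form a counter that increases by one modulo $B^m$ from each row to the next.
By rule~3, $z$ equals $1$ precisely on the rows where the counter is zero.
By rules~4 and~5, each of these rows starts a block of $B^m$ rows containing the computation.
Hence rules 1--5 can always be satisfied, and rules 1--6 can be satisfied if and only if the machine accepts.
Every period of a solution is a multiple of $mB^m$.

Let $F(x)$ be the triple of the data at $x-1$, $x$ and $x+1$, and let $\Sigma$ be the set of all possible triples.
The rules, and the consistency of overlapping triples, are expressed by $O(n+\ell)$ relations between $F(x)$ and $F(x+s)$, with $s\in\dint{0,m}$.
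Take three tracks over $\Sigma$, force them to be equal by two arcs of shift zero, and place these relations on arcs from the first track to the second.
The resulting system is separated.

By padding, there are a PSPACE-complete language decided in space $O(n)$ and an EXPSPACE-complete language decided in space $2^{O(n)}$.
Fix machines for them, and a third machine that accepts at once, with a common alphabet $\Gamma$.
The first two machines give (i).
The third, on an input of length one, gives (ii).
\end{proof}

\subsection{Polynomials and expanders}

To obtain a gap version of the problem, we need two tools.
The first is the axis-parallel line test \citep{bfl91,fhs94}, of which we prove a weak form.

Fix a prime $p$ and degree bounds $d_1,\dots,d_m\in\dint{0,d}$.
For $f:\F_p^m\to\F_p$, call a line in direction $i$ \emph{good} if $f$ agrees on it with a univariate polynomial of degree at most $d_i$.
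Let $\varepsilon_i(f)$ be the fraction of lines in direction $i$ that are not good, and let $\varepsilon(f)=\sum_i\varepsilon_i(f)$.
Let $\dist(f)$ be the least fraction of points on which $f$ differs from a polynomial that has degree at most $d_i$ in the $i$-th variable for all $i$.

\begin{lem}\label{le:lines}
If $4md\le p$ and $\varepsilon(f)\le1/(4d+8)$, then $\dist(f)\le\varepsilon(f)$.\eth
\end{lem}

\begin{proof}
Write $\delta=\dist(f)$ and $\varepsilon=\varepsilon(f)$.
We first show that $\delta\le1/2$ implies $\delta\le\varepsilon$.
Consider the set where $f$ differs from a nearest polynomial, and let $t$ be its density on a line.
On a good line, $t=0$ or $t\ge1-d/p$, so that $t(1-t)\le td/p$.
On any line, $t(1-t)\le1/4$.
By the Efron--Stein inequality, the variance of a function on a product space is at most the sum, over the coordinates, of its average variance along that coordinate.
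Applied to the indicator of our set, this gives
\[
\frac\delta2\le\delta(1-\delta)\le\frac{md}{p}\,\delta+\frac\varepsilon4\le\frac\delta4+\frac\varepsilon4,
\]
and hence $\delta\le\varepsilon$.

Let $\theta=1-d/p$.
Since $\theta^m\ge3/4$, it suffices to prove the lemma under the hypothesis $\varepsilon\le\theta^m/(2d+4)$.
We use induction on $m$, the case $m=0$ being trivial.
Let $f_a$ be the restriction of $f$ to the points with last coordinate $a$.
The average of $\varepsilon(f_a)$ is at most $\varepsilon$, so at least $d+1$ values of $a$ satisfy $\varepsilon(f_a)\le\varepsilon/\theta$.
Choose $d_m+1$ of them.
By induction, each of these slices is within distance $\varepsilon/\theta$ of a polynomial with the prescribed degrees.
Interpolate these polynomials in the last variable to obtain a polynomial $g$.
If a line in direction $m$ is good and $f=g$ at its $d_m+1$ chosen points, then $f=g$ on the whole line.
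Thus $\delta\le\varepsilon+(d+1)\varepsilon/\theta\le1/2$, and the first part applies.
\end{proof}

The second tool is an expander that is invariant under $\Z_N$.
We start from ordinary explicit expanders (see, e.g., \citealp{dinur07}), raised to a suitable power.
There is a constant $d_0\ge3$ such that, for every $n$, one can construct in polynomial time a directed multigraph on $n$ nodes with outdegree $d_0$ whose normalized adjacency matrix $M_n$ is symmetric and satisfies
\begin{equation}\label{eq:expander}
\|M_n-J_n\|\le1/10.
\end{equation}
Here $J_n$ is the matrix with all entries equal to $1/n$.
The next proof uses derandomized squaring \citep{rv05}, followed by a product of zig-zag type \citep{rvw02}.

\begin{lem}\label{le:expander}
There are constants $\Delta\ge2$ and $b_0\ge 1$ with the following property.
Given $N=p^m$, with $p$ prime, and a set $T$ with $|T|\ge(mp)^{b_0}$, one can construct in time polynomial in $|T|$ a list of triples $(\tau,\tau',s)$, with $\Delta$ triples for each $\tau\in T$.
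The multigraph on $T\times\Z_N$ with arcs $(\tau,x)\to(\tau',x+s)$ has a symmetric normalized adjacency matrix, whose norm on the functions of mean zero is at most $19/20$.\eth
\end{lem}

\begin{proof}
The \emph{bias} of a multiset in $\Z_N$ is the largest modulus of the average of a nontrivial character over it.
For every nontrivial character $\psi$, there is $i\in\dint{0,m-1}$ such that $\psi(p^i)$ is a primitive $p$-th root of unity.
Therefore the multiset $S$ of all $tp^i$, with $t\in\dint{0,p-1}$ and $i\in\dint{0,m-1}$, has bias at most $1-1/m$.

Replace $S$ by the multiset of sums $s+s'$ over the arcs $(s,s')$ of the expander on $S$.
This multiplies its size by $d_0$.
Suppose that $\psi$ has average $\beta$ on $S$.
Splitting the vector $(\psi(s))_{s\in S}$ into its constant part and a part of mean zero, we see from~\eqref{eq:expander} that the new average has modulus at most $|\beta|^2+(1-|\beta|^2)/10$.
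So a bound $1-\gamma$ on the bias, with $\gamma\le1/2$, improves to $1-\frac43\gamma$.
After $O(\log m)$ rounds, $S$ has bias at most $1/2$ and size at most $(mp)^{b_0}$, for a constant $b_0$.

Choose a family $(s_\tau)_{\tau\in T}$ consisting of $\lfloor|T|/|S|\rfloor$ copies of $S$, completed by zeros.
The copies fill at least half of the family, so its bias is at most $3/4$.
For every path $\tau\to\rho\to\tau'$ of two arcs in the expander on $T$, take the triple $(\tau,\tau',s_\rho)$.
Let $K$ be the normalized adjacency matrix of the resulting multigraph on $T\times\Z_N$, and write $M=M_{|T|}$ and $J=J_{|T|}$.
On functions of the form $g(\tau)\psi(x)$, the matrix $K$ acts on $g$ as $M\Lambda M$, where $\Lambda$ is diagonal with entries $\psi(s_\tau)$.
If $\psi$ is nontrivial, then
\[
\|M\Lambda M\|\le\|J\Lambda J\|+2\|M-J\|\le\tfrac34+\tfrac15=\tfrac{19}{20}.
\]
If $\psi$ is trivial, the action is $M^2$, which has norm at most $1/100$ on functions $g$ of mean zero.
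These subspaces are orthogonal and span the functions of mean zero.
Adding the reverse $(\tau',\tau,-s)$ of each triple gives the matrix $(K+K^\top)/2$, with $\Delta=2d_0^2$.
\end{proof}

\subsection{A PCP theorem over cyclic groups}

We reduce from SUCCINCT 3-COLORING, which is NEXP-complete \citep{py86,kp91}.
Its input is a Boolean circuit $C$ with gates of fan-in at most two.
The circuit describes a graph on $\{0,1\}^\ell$, in which $y$ and $y'$ are adjacent if $C(y,y')=1$.
We call $C$ \emph{positive} if this graph is 3-colorable, and \emph{negative} otherwise.
Until the end of the section, $n$ is the length of the description of $C$, and shifts are written in binary.

An induced system has no distinguished origin, so a constraint does not know its position.
In the next lemma, each position stores a claimed address, and the constraints force most addresses to be correct up to a common translation.

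\begin{lem}\label{le:weak}
There is a polynomial-time algorithm that maps $C$ to a number $N=p^m$, with $p$ prime and $m,p\le n^{O(1)}$, and to a static system $\Psi$ over $\{0,1\}^3$ with the following properties.
If $C$ is positive, then $\Psi_{\Z_N}$ has a solution.
If $C$ is negative, then $\unsat(\Psi_{\Z_N})\ge n^{-O(1)}$.\eth
\end{lem}

\begin{proof}
Let $\xi=(\xi_1,\dots,\xi_m)=(y,y',z)$, where $z$ has one variable for each gate of $C$.
For each gate, take the multilinear polynomial in its inputs and output that, on Boolean values, is $1$ if the gate is evaluated correctly and $0$ otherwise.
Let $H(\xi)$ be the product of these polynomials and of the output variable of $C$.
Let $I(\xi)=\prod_i(1-(y_i-y_i')^2)$.
Put $d=m+5$, and choose a prime $p$ between $4m(d+2)$ and $8m(d+2)$.

For multilinear polynomials $g(y)$ and $g'(y')$ over $\F_p$, define
\[
Z_1=g(g-1)(g-2),\qquad Z_2=I\,(g-g'),\qquad Z_3=H\,\bigl((g-g')^2-1\bigr)\bigl((g-g')^2-4\bigr).
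\]
These polynomials have degree at most $d$ in each variable.
They all vanish on $\{0,1\}^m$ exactly when $g$ and $g'$ define the same proper coloring with colors $0,1,2$.
Divide $Z_j$ successively by the polynomials $\xi_i(\xi_i-1)$, as in \citet{bss08}.
The remainder is multilinear, so $Z_j$ vanishes on $\{0,1\}^m$ if and only if the remainder is zero.
Thus $C$ is positive if and only if there are $g$ and $g'$ as above, and polynomials $W_{ji}$ of degree at most $d$ in each variable, such that
\begin{equation}\label{eq:identities}
Z_j=\sum_{i=1}^m\xi_i(\xi_i-1)W_{ji}\qquad(j=1,2,3).
\end{equation}
We regard $g$, $g'$ and the $W_{ji}$ as $3m+2$ functions on $\F_p^m$, each with a prescribed degree bound $0$, $1$ or $d$ in each direction.

Identify $x\in\Z_N$ with its vector of $m$ digits in base $p$.
At each $x$, store a \emph{record} consisting of an address $\ad(x)\in\Z_N$ and one value for each of the $3m+2$ functions.
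Records are stored as bit strings, read modulo $N$ or $p$ as appropriate.
Let $\xi$ be the digit vector of $\ad(x)$.
The \emph{test at $x$} checks three conditions.
\begin{enumerate}
\item We have $\ad(x+tp^{i-1})=\ad(x)+tp^{i-1}$ for all $t\in\dint{0,p-1}$ and $i\in\dint{1,m}$.
\item For each function and each $i$, the values stored at $x+(t-\xi_i)p^{i-1}$, for $t\in\dint{0,p-1}$, agree with a polynomial in $t$ that respects the prescribed degree bound.
\item The equations~\eqref{eq:identities} hold for $\xi$ and the values stored at $x$.
\end{enumerate}
The test reads only the records at $x+tp^{i-1}$ with $|t|<p$.
It is computed from their bits by a circuit of polynomial size that does not depend on $x$.
If $C$ is positive, all tests pass with $\ad(x)=x$ and with the values of polynomials satisfying~\eqref{eq:identities}.

Conversely, suppose that at most a fraction $\eta$ of the tests fail.
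Take independent uniform $x,x'\in\Z_N$, and move from $x$ to $x'$ by adding the $m$ digits of $x'-x$ one at a time.
Each point visited is uniformly distributed.
By condition~1, we have $\ad(x)-x=\ad(x')-x'$ with probability at least $1-m\eta$.
So $\ad(x)-x$ is constant on a set of density at least $1-m\eta$.
After translating all records, we may assume that this constant is zero.

Put $\eta'=(m+1)\eta$.
Outside a set of density at most $\eta'$, the test passes and $\ad(x)=x$.
By condition~2, every axis-parallel line through such a point is good for all the functions.
Hence each function has $\varepsilon\le m\eta'$.
Choose $\eta\ge n^{-O(1)}$ so small that
\[
m\eta'\le\frac1{4d+8}\qquad\text{and}\qquad\eta'+(3m+2)m\eta'\le\frac12.
\]
By Lemma~\ref{le:lines} and condition~3, there are polynomials with the prescribed degrees that satisfy~\eqref{eq:identities} on at least half of $\F_p^m$.
Both sides have total degree at most $m(d+2)\le p/4$, so they are identical by the Schwartz--Zippel lemma.
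Therefore $C$ is positive.

It remains to express the test by arcs.
Take a track for each bit of a record and for each gate of the test circuit; on these tracks only the first bit of a symbol is read.
For each gate, add another track holding the triple of its inputs and its output.
At most three arcs leaving this track compare the entries of the triple with the corresponding bits.
They also require the triple to be a correct evaluation of the gate, with result $1$ at the output gate.
If the test at $x$ fails, some constraint at $x$ is violated.
Hence $\unsat(\Psi_{\Z_N})\ge\eta/|E|$ for negative $C$.
\end{proof}

We now recall two results on \emph{constraint graphs}, that is, finite multigraphs with a binary constraint on each edge.

\begin{thm}[Amplification and Composition Lemmas of \citealp{dinur07}]\label{th:dinur}
\leavevmode
\begin{enumerate}
\item[(i)] Fix an alphabet, a degree, and $\lambda<1$.
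There is $\beta_1>0$ with the following property.
Let $G$ be a regular constraint graph with this alphabet and degree, with a loop at each vertex, whose normalized adjacency matrix has norm at most $\lambda$ on the functions of mean zero.
For even $t$, let $G^t$ have the same vertices and one edge for each walk of length $t$.
A label of $v$ in $G^t$ claims a value for the endpoint of each walk of length $t/2$ from $v$.
An edge is satisfied if all claims of its two ends are consistent and satisfy the constraints of $G$ among the vertices concerned.\footnote{This constraint is at least as strict as the original one, which can only increase $\unsat(G^t)$. A solution of $G$ still gives a solution of $G^t$.}
Then $\unsat(G^t)\ge\beta_1\sqrt t\,\min\{\unsat(G),1/t\}$.
\item[(ii)] There are an alphabet $\Sigma_0$ and $\beta_2>0$ with the following property.
For every finite alphabet $\Sigma$, there are an integer $b$ and, for each $R\subseteq\Sigma^2$, a constraint graph over $\Sigma_0$, called a gadget, with two distinguished blocks of $b$ vertices.
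All these gadgets have the same number of edges.
Given $G$ over $\Sigma$, replace each vertex by a block, and each edge by a copy of its gadget on the two corresponding blocks and on fresh inner vertices.
The result $G'$ is satisfiable if $G$ is, and $\unsat(G')\ge\beta_2\unsat(G)$.\eth
\end{enumerate}
\end{thm}

\begin{thm}\label{th:pcp}
There are a constant $\varepsilon_0>0$ and a polynomial-time algorithm that maps $C$ to a number $N=p^m$, with $p$ prime and $m,p\le n^{O(1)}$, and to a static system $\Psi$ over $\Sigma_0$ with the following properties.
If $C$ is positive, then $\Psi_{\Z_N}$ has a solution.
If $C$ is negative, then $\unsat(\Psi_{\Z_N})\ge\varepsilon_0$.\eth
\end{thm}

\begin{proof}
We view $\Psi_{\Z_N}$ as a constraint graph and reduce shifts modulo $N$.
The composition in Theorem~\ref{th:dinur}(ii) can be performed on the static system.
Each track becomes $b$ tracks, each arc receives its own tracks for the inner vertices, and the second block is read at the shift of the arc.
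Apply it once to the system of Lemma~\ref{le:weak}, and repeat the list of arcs until $|E|\ge(mp)^{b_0}$.
We then iterate the following four steps, each of which preserves satisfiability.

\emph{Step 1.}
Create one track for each of the $2|E|$ ends of arcs, and let each arc join its own two ends, with its former shift and relation.
On the ends that belonged to the same old track, place an expander as in~\eqref{eq:expander}, with shift zero and the equality relation.
Discard the old tracks.
The induced graph is regular of constant degree, and there are $(1+2d_0)|E|$ arcs.

Given an assignment, give each old variable a most frequent value among its copies.
The copies with any other fixed value form a set $Y$ containing at most half of the copies.
By~\eqref{eq:expander}, at least $\frac9{20}d_0|Y|\ge|Y|$ equality constraints leave $Y$.
So the number of deviating copies is at most the number of violated equalities.
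Each violated old constraint either remains violated or has its own deviating copy.
Thus $\unsat$ drops by a factor of at most $1+2d_0$.

\emph{Step 2.}
Add the triples of Lemma~\ref{le:expander}, and a loop of shift zero on each track, all with the full relation.
Again $\unsat$ drops by a constant factor.
The new normalized adjacency matrix is a convex combination of symmetric stochastic matrices, in which the expander has constant weight.
Hence the hypotheses of Theorem~\ref{th:dinur}(i) hold with absolute constants.
All loops carry constraints that always hold, so the convention for counting them affects only these constants.

\emph{Step 3.}
Pass to the power $G^t$, for an even constant $t$.
To do so on the static system, number the ends of arcs at each track.
A walk is then given by its starting vertex $(\tau,x)$ and a word of such numbers.
Its final track and its total shift depend only on $\tau$ and the word.
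Whether two walks of the kind used in a constraint of $G^t$ have the same endpoint, and which constraints join their endpoints, is therefore independent of $x$ and computable in polynomial time.
So $G^t$ is induced by a static system over a constant alphabet, with one arc for each track and each word of length $t$.

\emph{Step 4.}
Apply composition to return to the alphabet $\Sigma_0$.

For a large enough constant $t$, one round turns a value $u$ of $\unsat$ into a value at least $\min\{2u,\varepsilon_0\}$, where $\varepsilon_0>0$ is a constant.
It multiplies $|E|$ by a constant that is at least one, and leaves $N$ unchanged.
Since the initial gap is $n^{-O(1)}$, it suffices to perform $O(\log n)$ rounds, and the final system has polynomial size.
\end{proof}

\subsection{Partial solutions}

Independent sets will correspond to partial solutions, so we need a gap for $\alpha$.
We obtain it from expander walks, following \citet{afwz95}.
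Suppose that the normalized adjacency matrix of a regular graph has norm at most $\lambda$ on the functions of mean zero.
They show that a random walk of length $r$, started at a uniform vertex, stays in a given set of density $\beta$ with probability at most $(\beta+\lambda(1-\beta))^r$.

\begin{thm}\label{th:partial}
There is a polynomial-time algorithm that maps $C$ to a separated static system $\Phi$ with at least $n$ tracks, such that $\Phi_\Z$ has a solution if $C$ is positive, and $\alpha(\Phi_\Z)\le1/n$ if $C$ is negative.\eth
\end{thm}

\begin{proof}
Take $\Psi$ and $N$ from Theorem~\ref{th:pcp}.
Delete unused tracks, so that $|T|\le2|E|$, and repeat the list of arcs until $|E|\ge\max\{3,n,(mp)^{b_0}\}$.
Lemma~\ref{le:expander} gives an expander on the set $E\times\Z_N$ of constraints.
Choose $r=O(\log n)$ such that
\begin{equation}\label{eq:r}
(1-\varepsilon_0/20)^r+(4r+4)\Delta^{-r}\le1/n.
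\end{equation}

The tracks of $\Phi$ are the pairs $(e,\omega)\in E\times\dint{1,\Delta}^r$.
The variable of this track at $x$ represents the walk that starts at $(e,x)$ and follows $\omega$.
This walk visits $r+1$ constraints, so it has $2r+2$ \emph{slots}.
Each slot is occupied by a variable $(\tau,x+s)$ of $\Psi_{\Z_N}$, where $\tau$ and the offset $s$ depend only on the track and the slot.
The domain of the track is the product of the $r+1$ relations, so that each of its elements gives a value to every slot.

Consider two slots of different tracks that have the same $\tau$, with offsets $s$ and $s'$.
Let $\bar s\in\dint{0,N-1}$ be congruent to $s-s'$.
Join the first track to the second by two arcs, of shifts $\bar s$ and $\bar s-N$, that require equal values in these slots.
Doing so for all such pairs defines a separated system $\Phi$ of polynomial size.
A solution of $\Psi_{\Z_N}$ gives an $N$-periodic solution of $\Phi_\Z$.

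Now let $C$ be negative.
Since both shifts are present, a partial solution of $\Phi_\Z$ restricts on every interval $\dint{jN,jN+N-1}$ to a partial solution of $\Phi_{\Z_N}$.
It therefore suffices to bound $\alpha(\Phi_{\Z_N})$.

Fix a partial solution of $\Phi_{\Z_N}$.
Call a variable of $\Psi_{\Z_N}$ \emph{shared} if it occurs in assigned walks of at least two tracks.
All occurrences of a shared variable in assigned walks have the same value.
Extend these values to an assignment $f$ of $\Psi_{\Z_N}$.
A variable that is not shared occurs in at most $2r+2$ assigned walks, because the track and the slot determine the walk.
So at most $(2r+2)\cdot2|E|N$ of the $|E|N\Delta^r$ walks are assigned and contain such a variable.
Every other assigned walk visits only constraints satisfied by $f$, and these have density at most $1-\varepsilon_0$.
Thus the fraction of assigned walks is at most the left-hand side of~\eqref{eq:r}.
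\end{proof}

\section{Integer codes for symbols}\label{se:codes}

A distance graph can only restrict the differences between points of a color class.
In this section we encode symbols by integers with two properties: the symbols can be recovered from differences, and every assignment gives a partition of $\Z$.

\subsection{Sets with distinct triple sums}

A finite set $A\subseteq\Z$ is a \emph{$B_3$-set} if the sum of three of its elements, repetitions allowed, determines these elements up to order.
The same then holds for sums of two elements, and a nonzero difference $a-b$ determines the pair $(a,b)$.
A \emph{frame} of a set $Y\subseteq\Z$ is a pair $(c,\sigma)\in\Z\times\{1,-1\}$ with $Y\subseteq c+\sigma A$.

\begin{lem}\label{le:frame}
Let $A$ be a $B_3$-set.
If $|Y|\ge3$ and all nonzero differences of elements of $Y$ lie in $A-A$, then $Y$ has exactly one frame.\eth
\end{lem}

\begin{proof}
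For $c\ne c'$, the sets $c+\sigma A$ and $c'+\sigma A$ share at most one point, since a nonzero difference has at most one representation.
The sets $c+A$ and $c'-A$ share at most two points, since $a+a'=c'-c$ determines $\{a,a'\}$.
This proves uniqueness.

Fix distinct $y_1,y_2\in Y$, and write $y_2-y_1=a-b$ with $a,b\in A$.
Both points belong to $F_+=y_1-b+A$ and to $F_-=y_1+a-A$.
For any other $y\in Y$, write $y-y_1=e-f$ and $y-y_2=e'-f'$ with elements of $A$.
Then $e+f'+b=f+e'+a$.
As $b\ne a$, we have $b=f$ or $b=e'$.
In the first case $y\in F_+$, and in the second $y\in F_-$.

Suppose that there are $y\in Y\setminus F_-$ and $y'\in Y\setminus F_+$.
Then $y=y_1-b+e$ and $y'=y_1+a-f$ for some $e,f\in A\setminus\{a,b\}$, and $y\ne y'$.
Writing $y-y'=g-g'$ with $g,g'\in A$ gives $e+f+g'=a+b+g$.
This forces $a=g'=b$, a contradiction.
Hence $Y\subseteq F_+$ or $Y\subseteq F_-$.
\end{proof}

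\begin{exmp}
The set $A=\{0,1,4\}$ is a $B_3$-set.
The set $\{10,13\}$ has the two frames $(9,1)$ and $(14,-1)$.
Only the second is a frame of $\{10,13,14\}$.\edf
\end{exmp}

\subsection{Codes and partitions of the integers}\label{se:partition}

Let $\Psi$ be a static system with tracks $T=\dint{0,V-1}$.
Each value $v\in\Sigma_\tau$ is represented by two \emph{symbols}, $(\tau,v,+)$ and $(\tau,v,-)$.
Let $U$ be the set of all symbols and $\nu=|U|$.
To each symbol $u$ of track $\tau$ we assign a \emph{code}
\[
a_u=\tau+V\delta_u,\qquad 1\le|\delta_u|\le3\nu^5+1,
\]
where the integer $\delta_u$ has the sign of $u$.
We require that the codes be distinct and form a $B_3$-set $A$.

The codes can be chosen greedily in polynomial time.
Indeed, a candidate $a$ can fail only if, for some $j\in\{1,2,3\}$, the number $ja$ is a sum of three earlier codes minus a sum of $3-j$ earlier codes.
This excludes at most $3\nu^5$ candidates.
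Define
\[
L=V(3\nu^5+2),\qquad r_{\tau,v}=\delta_{(\tau,v,+)}-\delta_{(\tau,v,-)},\qquad h=\prod_{\tau\in T}\prod_{v\in\Sigma_\tau}r_{\tau,v}.
\]
Then $A\subseteq\dint{-L,L}$, and $h$ has polynomially many bits.
Note that $A$, $L$ and $h$ depend only on the tracks and domains of $\Psi$, and not on its arcs.
The next lemma is the reason for using two symbols per value.

\begin{lem}\label{le:partition}
Let $k\ge1$, and let $f$ be any assignment of the variables of $\Psi_\Z$.
One can choose the signs in
\[
u(\tau,j)=\bigl(\tau,\ f(\tau,\lfloor j/(kh)\rfloor),\ \pm\bigr)
\]
so that $(\tau,j)\mapsto Vj+a_{u(\tau,j)}$ is a bijection from $T\times\Z$ onto $\Z$.\eth
\end{lem}

\begin{proof}
Since $Vj+a_{u(\tau,j)}=\tau+V(j+\delta_{u(\tau,j)})$, it suffices that $j\mapsto j+\delta_{u(\tau,j)}$ be a permutation of $\Z$ for each $\tau$.
Consider an interval $\dint{khx,kh(x+1)-1}$, and let $v=f(\tau,x)$ and $r=r_{\tau,v}$.
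As $r$ divides $h$, the interval splits into blocks of $r$ consecutive integers.
In each block, choose the sign $+$ at the first $|\delta_{(\tau,v,-)}|$ positions, and the sign $-$ at the remaining $\delta_{(\tau,v,+)}$ positions.
The map then rotates each block cyclically.
\end{proof}

\section{Coloring integer distance graphs}\label{se:coloring}

We now use the codes of Section~\ref{se:codes} to transfer Proposition~\ref{pr:exact} and Theorem~\ref{th:partial} to distance graphs.

\subsection{Distance graphs}

\begin{defn}[\citealp{ees85}]
Let $D$ be a finite nonempty set of positive integers.
Its distance graph has vertex set $\Z$, with $x$ and $y$ adjacent if $|x-y|\in D$.
We denote by $\chi(D)$ its chromatic number, and by $\mu(D)$ the supremum of the upper densities of its independent sets.\edf
\end{defn}

The supremum $\mu(D)$ is attained by a periodic independent set \citep[Theorem~1]{cghrs16}.
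Some class of any $k$-coloring has upper density at least $1/k$, so $\chi(D)\ge1/\mu(D)$.
The number $1/\mu(D)$ is the fractional chromatic number, and the circular chromatic number lies between $1/\mu(D)$ and $\chi(D)$ (see \citealp{liu08}).

\begin{exmp}
Let $D=\{1,4\}$.
Any five consecutive integers induce a 5-cycle, and the set $\{0,2\}+5\Z$ is independent, so $\mu(D)=2/5$.
Reduction modulo $3$ is a proper coloring, so $\chi(D)=3$.\edf
\end{exmp}

For a fixed integer $k$, the problem of interest is the following.

\medskip\noindent
DISTANCE $k$-COLORING\\
\textbf{Instance:} A finite set $D$ of positive integers.\\
\textbf{Question:} Is $\chi(D)\le k$?

\subsection{The reduction}

Let $\Psi$ be a separated static system with $V\ge3$ tracks.
With every arc $(\tau,\tau',s,R)$ we include its reverse $(\tau',\tau,-s,R^{-1})$, which changes neither solutions nor partial solutions.
Take $U$, $A$, $L$ and $h$ from Section~\ref{se:partition}.
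Fix an integer $k\ge9L$, and put $Q=kV\ge27L$.

An ordered pair of symbols $u=(\tau,v,\pm)$, $u'=(\tau',v',\pm)$ is in \emph{conflict at distance $s$} in either of two cases:
\begin{itemize}
\item $s=0$, $\tau=\tau'$, and $u\ne u'$;
\item there is an arc $(\tau,\tau',s/h,R)$ with $(v,v')\notin R$.
\end{itemize}
Let $A_s$ consist of $0$ and of all differences $a_{u'}-a_u$ for which $(u,u')$ is not in conflict at distance $s$.
Then $A_s\subseteq\dint{-2L,2L}$ and $A_{-s}=-A_s$.
No symbol is in conflict with itself, because $\Psi$ is separated.
Since a nonzero difference of codes determines the two symbols, we have
\begin{equation}\label{eq:conflict}
a_{u'}-a_u\in A_s\iff(u,u')\text{ is not in conflict at distance }s.
\end{equation}

Let $S_0$ consist of $0$ and of the shifts of the arcs multiplied by $h$, and let $S=S_0+\{-1,0,1\}$.
We define $D$ as the set of positive elements of the symmetric set
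\begin{equation}\label{eq:D}
\{sQ+y\mid s\in S,\ y\in\Z\setminus A_s,\ |y|\le Q/2\}.
\end{equation}
It can be written in binary in time polynomial in $k$ and the size of $\Psi$.
If $s_{\max}$ is the largest shift in $\Psi$, then
\begin{equation}\label{eq:maxD}
\max D\le Q(hs_{\max}+2).
\end{equation}

Let $X$ be an independent set in the distance graph of $D$.
By~\eqref{eq:D}, for all $x,x'\in X$ and $s\in S$,
\begin{equation}\label{eq:basic}
|x'-x-sQ|\le Q/2\quad\Longrightarrow\quad x'-x-sQ\in A_s.
\end{equation}
As $S$ contains $0$ and $\pm1$, any two points of $X$ are at distance at most $2L$ or at least $Q-2L$.
Since $4L<Q-2L$, being at distance at most $2L$ is an equivalence relation on $X$.
We call its classes \emph{clusters}.
A cluster is \emph{heavy} if it has at least three points, and \emph{light} otherwise.

The differences within a cluster lie in $A_0$.
By Lemma~\ref{le:frame}, a heavy cluster $Y$ has a unique frame $(c,\sigma)$.
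We call $c$ its \emph{center}, $\sigma$ its \emph{orientation}, and the $u\in U$ with $c+\sigma a_u\in Y$ its \emph{symbols}.
By~\eqref{eq:conflict} with $s=0$, the cluster has at most one symbol of each track, so $|Y|\le V$.

\begin{lem}\label{le:clusters}
Let $Y$ and $Y'$ be heavy clusters with frames $(c,\sigma)$ and $(c',\sigma')$.
Suppose that $|c'-c-sQ|\le Q$ for some $s\in S_0$.
Then $\sigma'=\sigma$ and $c'-c=s'Q$ for some $s'\in S$.
If moreover $\sigma=1$, then no pair consisting of a symbol of $Y$ and a symbol of $Y'$ is in conflict at distance $s'$.\eth
\end{lem}

\begin{proof}
Take $x\in Y$ and $x'\in Y'$.
Then $|x'-x-sQ|\le Q+2L\le3Q/2$, so $|x'-x-s'Q|\le Q/2$ for some $s'\in\{s-1,s,s+1\}\subseteq S$.
By~\eqref{eq:basic}, this quantity is at most $2L$.
For any other choice of $x\in Y$ and $x'\in Y'$, it is therefore at most $6L\le Q/2$.
Applying~\eqref{eq:basic} again, we obtain
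\[
(Y'-s'Q)-Y\subseteq A_{s'}.
\]
Thus Lemma~\ref{le:frame} applies to $Y\cup(Y'-s'Q)$.
The frame of this union is also a frame of $Y$ and of $Y'-s'Q$.
By uniqueness, $(c,\sigma)=(c'-s'Q,\sigma')$.
The last assertion follows from the displayed inclusion and~\eqref{eq:conflict}.
\end{proof}

\begin{prop}\label{pr:reduction}
The set $D$ has the following properties.
\begin{enumerate}
\item[(i)] If $\Psi_\Z$ has a solution, then $\chi(D)\le k$.
\item[(ii)] An independent set with period $P$ has density at most $1/k$. If its density equals $1/k$, then $\Psi_\Z$ has a periodic solution with period at most $P$.
\item[(iii)] $k\,\mu(D)\le2\alpha(\Psi_\Z)+3/V$.\eth
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma~\ref{le:partition} to a solution $f$, and give the integer $Vj+a_{u(\tau,j)}$ the color $j\bmod k$.
Two integers of the same color come from pairs $(\tau,j)$ and $(\tau',j+ks)$ for some $s\in\Z$.
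Their difference is $sQ+a_{u'}-a_u$, where $u=u(\tau,j)$ and $u'=u(\tau',j+ks)$.

The pair $(u,u')$ is not in conflict at distance $s$.
Indeed, if $s=0$ and $\tau=\tau'$, then $u=u'$.
If there is an arc $(\tau,\tau',s/h,R)$, put $x=\lfloor j/(kh)\rfloor$.
The values in $u$ and $u'$ are then $f(\tau,x)$ and $f(\tau',x+s/h)$, which satisfy $R$.
Hence $a_{u'}-a_u\in A_s$.
Every multiple of $Q$ other than $sQ$ is farther than $Q/2$ from the difference.
So the difference does not belong to the set~\eqref{eq:D}, and the coloring is proper.

(ii) Let $X$ be a nonempty independent set with period $P$.
Define the center of a light cluster to be its least element.
Every center is within $L$ of a point of its cluster, so the centers of consecutive clusters differ by at least $Q-4L$.
If both clusters are heavy, their centers differ by at least $Q$, by Lemma~\ref{le:clusters} with $s=0$.

Suppose that there are $n_1$ heavy clusters, $n_2$ light clusters, and $n_0$ points per period.
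At most $2n_2$ of the $n_1+n_2$ gaps between centers involve a light cluster.
Since $Q-8L\ge3k-8L>2k$, we obtain
\[
P\ \ge\ Qn_1+(Q-8L)n_2\ \ge\ k(Vn_1+2n_2)\ \ge\ kn_0.
\]
This proves the bound on the density.

If equality holds, then $n_2=0$, every cluster has $V$ points, and consecutive centers differ by exactly $Q$.
By Lemma~\ref{le:clusters}, all clusters have the same orientation.
After reflecting and translating $X$, we may assume that the orientation is $1$ and that the centers are the multiples of $Q$.
Let $f(\tau,x)$ be the value in the symbol of track $\tau$ of the cluster centered at $hxQ$.
For an arc of shift $s$, Lemma~\ref{le:clusters} shows that the clusters centered at $hxQ$ and $h(x+s)Q$ have no conflict at distance $hs$.
Thus $f$ is a solution, and it has period $P/Q$.

(iii) Let $X$ be a periodic independent set of density $\mu(D)$.
Its points in light clusters have density at most $2/(Q-4L)\le3/Q$.

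Consider the heavy clusters of orientation $1$, and give a cluster with center $c$ the \emph{index} $\lfloor c/Q\rfloor$.
If two indices differ by $s\in S_0$, then the centers satisfy $|c'-c-sQ|<Q$.
By Lemma~\ref{le:clusters}, we have $c'-c=sQ$, and there is no conflict at distance $s$.
In particular, distinct clusters have distinct indices.

For $j\in\dint{0,h-1}$, put $f_j(\tau,x)=v$ whenever a cluster of index $hx+j$ has a symbol $(\tau,v,\pm)$.
By the preceding paragraph, each $f_j$ is a periodic partial solution of $\Psi_\Z$.
So these clusters contain on average at most $\alpha(\Psi_\Z)V$ points per index, and their union has density at most $\alpha(\Psi_\Z)V/Q$.
The same argument, applied to $-X$, covers the orientation $-1$.
Altogether, $\mu(D)\le(2\alpha(\Psi_\Z)V+3)/Q$.
\end{proof}

\subsection{Complexity, periods, and approximation}

Let $L$ and $h$ be the constants obtained in Section~\ref{se:partition} for three tracks over the alphabet $\Sigma$ of Proposition~\ref{pr:exact}, and set $k_0=9L$.

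\begin{thm}\label{th:complexity}
For every fixed $k\ge k_0$, DISTANCE $k$-COLORING is PSPACE-complete if the distances are written in unary, and EXPSPACE-complete if they are written in binary.\eth
\end{thm}

\begin{proof}
Let $q=\max D$.
Consider the digraph whose nodes are the words of $q$ colors, and whose arcs are the proper $k$-colorings of $\dint{0,q}$, each leading from its prefix to its suffix.
Proper $k$-colorings of $\Z$ correspond to bi-infinite walks, and such a walk exists if and only if there is a circuit.
A circuit can be guessed in space $O(q\log k)$.
Savitch's theorem gives both upper bounds.

For hardness, map an instance $\Psi$ of $\Sigma$-PERIODIC SOLUTION to the set $D$ defined by~\eqref{eq:D}.
If $\Psi_\Z$ has a solution, then $\chi(D)\le k$ by Proposition~\ref{pr:reduction}(i).
If $\chi(D)\le k$, then $\mu(D)\ge1/k$, and Proposition~\ref{pr:reduction}(ii) gives a solution.
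Since $Q$ and $h$ are constants, \eqref{eq:maxD} shows that the reduction takes polynomial time in both encodings.
Proposition~\ref{pr:exact}(i) completes the proof.
\end{proof}

The same construction shows that, for fixed $k\ge k_0$, the bound $qk^q$ of \citet{ees90} is optimal up to a constant factor in the exponent.

\begin{thm}\label{th:period}
There is a constant $c>0$ with the following property.
For all integers $k\ge k_0$ and $q\ge k/c$, there is a set $D\subseteq\dint{1,q}$ with $\chi(D)=k$ such that every periodic proper $k$-coloring has period at least $2^{cq/k}$.\eth
\end{thm}

\begin{proof}
Put $c=1/(24h)$, and let $\ell$ be the largest integer with $6kh2^\ell\le q$.
Then $\ell\ge2$ and $2^\ell\ge cq/k$.
Construct $D$ from the instance in Proposition~\ref{pr:exact}(ii).
By~\eqref{eq:maxD}, we have $\max D\le3k(h2^\ell+2)\le q$.
Proposition~\ref{pr:reduction} gives $\chi(D)\le k$ and $\mu(D)\le1/k$, so $\chi(D)=k$.
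A $k$-coloring with period $P$ has a class of density at least $1/k$.
By Proposition~\ref{pr:reduction}(ii), the instance then has a solution with period at most $P$.
Hence $P\ge2^{2^\ell}$.
\end{proof}

We finally turn to approximation.
Let $\|D\|$ be the length of the binary encoding of $D$.

\begin{thm}\label{th:gap}
There is a constant $\gamma>0$ for which the following promise problem is NEXP-complete.
Given $D$ in binary and an integer $k$, distinguish the case $\chi(D)\le k$ from the case $\mu(D)<1/(2k\|D\|^\gamma)$.\eth
\end{thm}

\begin{proof}
For membership, guess a proper $k$-coloring of $\dint{1,q}$, where $q=\max D$.
One exists in the first case.
Conversely, if one exists, repeat it on consecutive intervals of length $q$, alternating between two disjoint sets of colors.
This shows that $\chi(D)\le2k$, so $\mu(D)\ge1/(2k)$, which excludes the second case.

For hardness, let $C$ be an instance of SUCCINCT 3-COLORING, padded to length $n>100$.
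Take the system $\Phi$ of Theorem~\ref{th:partial}, which has $V\ge n$ tracks.
Compute its codes and the corresponding number $L$, set $k=9L$, and construct $D$.
This takes polynomial time, so $\|D\|\le n^b$ for a constant $b$.
Put $\gamma=1/(2b)$.
If $C$ is positive, then $\chi(D)\le k$ by Proposition~\ref{pr:reduction}(i).
If $C$ is negative, then Proposition~\ref{pr:reduction}(iii) gives
\[
k\,\mu(D)\le\frac2n+\frac3V\le\frac5n<\frac1{2\sqrt n}\le\frac1{2\|D\|^\gamma}.\qedhere
\]
\end{proof}

Consider any one of $\mu(D)$, $\chi(D)$, and the fractional and circular chromatic numbers.
An estimate lying between its value and $\|D\|^\gamma$ times its value would distinguish the two cases of Theorem~\ref{th:gap}.
Since $\mathrm{P}\ne\mathrm{NEXP}$ by the time hierarchy theorem, no polynomial-time algorithm produces such an estimate.
Greedy coloring and compactness give $1/\mu(D)\le\chi(D)\le|D|+1$, so a factor linear in $\|D\|$ is trivial to achieve.
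The factor in Theorem~\ref{th:gap} is therefore optimal up to the value of $\gamma$.

\section{Conclusions}

For a sufficiently large fixed number of colors, coloring a distance graph is as hard as solving a general periodic constraint system.
It is PSPACE-complete or EXPSPACE-complete according to the encoding of the distances, and the exponential bound on the period cannot be avoided.
With binary distances, even estimating the chromatic number or the Motzkin density within a small power of the input length is NEXP-hard; in this last result, the number of colors grows with the instance.

The constant $k_0$ given by our proof is very large, and we have not tried to optimize either $k_0$ or $\gamma$.
Our arguments do not determine the least number of colors for which Theorems~\ref{th:complexity} and~\ref{th:period} hold.

\end{document}
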